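\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sepbeta}{\beta_{\mathrm{sep}}}
\newcommand{\bb}{\mathsf b}
\numberwithin{equation}{section}

\begin{document}

\title[The separating Noether number]{A short proof of the formula for the separating Noether number of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group. Its separating Noether number $\sepbeta(G)$ is the least $d$ such that invariants of degree at most $d$ distinguish the orbits in every finite dimensional complex representation of $G$. Schefler, Zhao and Zhong computed this number for groups of rank $4$, and Huang extended their formula to all ranks. We give a short proof for all ranks, which starts from the definition and uses only the structure theory of finite abelian groups. The same argument recovers two inverse results on separating atoms of maximal length.
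\end{abstract}

\maketitle

\section{Introduction}

\subsection{Separating invariants of finite abelian groups}
Let a finite group $G$ act linearly on a finite dimensional complex vector space $V$, and let $\C[V]^G$ be the algebra of invariant polynomials. A polynomial $f$ \emph{separates} $v,w\in V$ if $f(v)\ne f(w)$. A subset of $\C[V]^G$ is a \emph{separating set} if every pair of points separated by some invariant is separated by a member of the subset. The \emph{separating Noether number} $\sepbeta(G)$, due to Kohls and Kraft \cite{KK}, is the least $d$ such that, for every $V$, the homogeneous invariants of degree at most $d$ form a separating set.

For abelian $G$, Domokos \cite{Do} expressed $\sepbeta(G)$ as the maximal length of certain zero-sum sequences, now called separating atoms. Schefler found a general lower bound and showed that it is attained for the groups $C_n^r$ \cite{Sc1} and in rank $2$ \cite{Sc2}. Schefler, Zhao and Zhong treated $p$-groups and the ranks $3$ and $5$ in \cite{SZZ1}, and rank $4$ in \cite{SZZ2}. Huang \cite{Hu} then settled the general case.

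\subsection{Main results}
Our purpose is to give a simple and self-contained proof of the following theorem.

\begin{theorem}[\cite{SZZ2} for $r=4$, \cite{Hu} in general]\label{thm:main}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, and let $p$ be the smallest prime dividing $n_1$. Then $\sepbeta(G)$ equals
\[
\bb(G):=\begin{cases}
n_s+n_{s+1}+\ldots+n_r, & \text{if } r=2s-1,\\[2pt]
\frac{n_s}{p}+n_{s+1}+\ldots+n_r, & \text{if } r=2s.
\end{cases}
\]
In particular, $\sepbeta(G)=\frac{n_2}{p}+n_3+n_4$ when $r=4$.
\end{theorem}

The proofs in \cite{SZZ2,Hu} start from Domokos's description of $\sepbeta(G)$. They rely on a lifting lemma for zero-sum sequences with multiplicities divisible by $n_s$, which in turn needs earlier upper and lower bounds for $\sepbeta$. In even rank they have a second stage, involving $\sepbeta(n_1G)$, to bring in the prime $p$. The proof in \cite{SZZ2} also needs the Davenport constant of groups of rank $2$.

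None of this is needed here. We record the ratios of the coordinates of two points in an extra cyclic summand $Z$. A separating monomial is then just a way of writing a nonzero element of $Z$ as a sum of given elements of $G\oplus Z$. We keep a minimal set of these elements and look at an element of $Z$ of prime order $q$. One observation from linear algebra (Lemma \ref{lem:basis}) then does three jobs. It bounds the number of elements kept, it shows that $q\mid n_1$ when that number is $r+1$, and it replaces the lifting lemma.

The other ingredients come from earlier work. Lemma \ref{lem:diam} and its proof are due to Klopsch and Lev \cite{KL}, and it was Huang \cite{Hu} who applied that lemma to this problem. Reducing exponents modulo an invariant factor, comparing a vector with its negative, and using the box principle on its multiples are ideas from \cite{SZZ1}, which builds on \cite{Sc1}. Inequality \eqref{eq:k} is a version, for one prime at a time, of the Helly-type bound of \cite{DS,Do}. The example giving the lower bound is a variant of Schefler's \cite[Lemmas 5.2 and 5.5]{Sc1}. Everything we use is proved below.

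Theorem \ref{thm:main} is proved in Sections \ref{sec:prel} and \ref{sec:main}. In Section \ref{sec:inv} we recall the definition of separating atoms and read off two known inverse results from the case of equality.

\begin{theorem}[\cite{Hu} for part 1, \cite{SZZ2} for part 2]\label{thm:inv}
Let $G$ be as above with $r\ge2$, and let $A$ be a separating atom of length $\sepbeta(G)$ with $|\supp(A)|\le r+1$.
\begin{enumerate}
\item We have $|\supp(A)|=r+1$.
\item If $r=2$, then the elements of $\supp(A)$ have orders $n_2,n_2,n_1$, and none of them is a multiple of another.
\end{enumerate}
\end{theorem}

\emph{From now on $G$, $r$, $s$, $p$ and $n_1,\ldots,n_r$ are as in Theorem \ref{thm:main}, and $Z=\Z/n_r\Z$ is regarded as a subgroup of $G\oplus Z$.}

\section{Preliminaries}\label{sec:prel}

We write $\N_0$ for the set of non-negative integers, $[a,b]$ for the set of integers from $a$ to $b$, and $|x|=x_1+\ldots+x_k$ for $x\in\Z^k$.

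\subsection{Invariant monomials}\label{subsec:mon}
Identify $G$ with its character group. Every representation of $G$ has coordinates $X_1,\ldots,X_d$ on which $G$ acts by characters $g_1,\ldots,g_d\in G$, and every family of characters occurs. The monomial $\prod X_i^{x_i}$ is invariant if and only if $\sum x_ig_i=0$. Every invariant is a linear combination of invariant monomials, so only monomials matter in the definition of $\sepbeta(G)$.

\subsection{Generators of finite abelian groups}
For a finite abelian group $K$ and a prime $q$, let $\mathsf r_q(K)$ be the dimension of $K[q]=\{h\in K\colon qh=0\}$ over $\mathbb F_q$. Thus $\mathsf r_q(G)$ is the number of indices $j$ with $q\mid n_j$.

\begin{lemma}\label{lem:basis}
Let $H=\langle a_1,\ldots,a_k\rangle$ be a subgroup of a finite abelian group $K$, and let $q$ be a prime. Some at most $\mathsf r_q(K)$ of the $a_i$ generate a subgroup $H'$ with $H=H'+qH$. This subgroup contains all elements of $H$ of order $q$.
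\end{lemma}

\begin{proof}
Since $|H/qH|=|H[q]|\le|K[q]|$, the $\mathbb F_q$-space $H/qH$ has dimension at most $\mathsf r_q(K)$. Choose a basis among the images of the $a_i$; this gives $H'$. Multiplication by $q$ is surjective on the finite group $H/H'$, hence injective, and the last assertion follows.
\end{proof}

Given generators $a_1,\ldots,a_k$ of a finite abelian group $H$, the \emph{length} of $h\in H$ is
\[
\ell(h)=\min\Big\{|x|\colon x\in\N_0^k,\ h=\sum x_ia_i\Big\}.
\]

\begin{lemma}[{\cite[Theorem 2.1]{KL}}]\label{lem:diam}
If $H=\langle a_1,\ldots,a_k\rangle$ embeds in $K=C_{m_1}\oplus\ldots\oplus C_{m_t}$, where $m_1\mid\ldots\mid m_t$, then $\ell(h)\le\sum_{j=1}^t(m_j-1)$ for all $h\in H$.
\end{lemma}

\begin{proof}
We use induction on $|K|$, the case $|K|=1$ being clear. After dropping trivial summands, choose a prime $q\mid m_1$. By Lemma \ref{lem:basis}, $h$ is the sum of at most $t(q-1)$ terms $a_i$ and an element $h'\in qH$. The group $qH$ embeds in $qK\cong\bigoplus_j C_{m_j/q}$, so $h'$ is a sum of at most $\sum_j(m_j/q-1)$ terms $qa_i$. Hence $\ell(h)\le t(q-1)+\sum_j(m_j-q)=\sum_j(m_j-1)$.
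\end{proof}

\section{Separating Noether number of finite abelian groups}\label{sec:main}

The upper bound in Theorem \ref{thm:main} comes from the following proposition.

\begin{proposition}\label{prop:main}
Let $H=\langle a_1,\ldots,a_k\rangle$ be a subgroup of $G\oplus Z$ with $H\cap Z\ne\{0\}$. Then some nonzero element of $H\cap Z$ has length at most $\bb(G)$.
\end{proposition}

\begin{proof}
Discarding generators cannot decrease lengths. So we may assume that the family $a_1,\ldots,a_k$ is \emph{minimal}, that is, no proper subfamily generates a subgroup meeting $Z$ nontrivially. Choose $z\in H\cap Z$ of prime order $q$. Lemma \ref{lem:basis} and minimality give
\begin{equation}\label{eq:k}
k\le\mathsf r_q(G\oplus Z)\le\mathsf r_q(G)+1\le r+1.
\end{equation}
Write $k=2t+1$ or $k=2t+2$. Then $0\le t<r$, and we set
\[
n=n_{r-t},\qquad T=n_{r-t+1}+\ldots+n_r,
\]
so that $nG\cong C_{n_{r-t+1}/n}\oplus\ldots\oplus C_{n_r/n}$ is a sum of $t$ (possibly trivial) cyclic groups. For $x\in\Z^k$, let $\bar x_i\in[0,n-1]$ be the residue of $x_i$ modulo $n$, and put $\rho(x)=\sum\bar x_i$. Clearly
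\[
\rho(x)\equiv|x|\pmod n\qquad\text{and}\qquad\rho(x)+\rho(-x)\le kn.
\]

\begin{claim}\label{cl:inj}
$nH\cap Z=\{0\}$.
\end{claim}
\begin{proof}[Proof of \ref{cl:inj}]
If $k=1$, then $n=n_r$ and $nH=\{0\}$. Let $k\ge2$, so that $t+1<k$. The group $nH$ lies in $nG\oplus nZ$, a sum of $t+1$ cyclic groups. By Lemma \ref{lem:basis}, an element of prime order in $nH\cap Z$ would lie in a subgroup generated by at most $t+1$ of the $na_i$, contrary to minimality.
\end{proof}

\begin{claim}\label{cl:len}
$\ell(\sum x_ia_i)\le\rho(x)+T-tn$ for every $x\in\Z^k$.
\end{claim}
\begin{proof}[Proof of \ref{cl:len}]
By \ref{cl:inj}, the projection to $G$ embeds $nH$ in $nG$. So by Lemma \ref{lem:diam}, the element $\sum(x_i-\bar x_i)a_i\in nH$ is a sum of at most $T/n-t$ terms $na_i$, hence of at most $T-tn$ terms $a_i$. Now add $\sum\bar x_ia_i$.
\end{proof}

\begin{claim}\label{cl:bound}
Some nonzero multiple of $z$ has length at most $T+n$ if $k$ is even, and at most $T+\frac nq$ if $k$ is odd.
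\end{claim}
\begin{proof}[Proof of \ref{cl:bound}]
Write $z=\sum x_ia_i$. If $k=2t+2$, then one of $\rho(x)$, $\rho(-x)$ is at most $(t+1)n$, and \ref{cl:len} applies.

Let $k=2t+1$. The $q$ numbers $0,|x|,\ldots,(q-1)|x|$ cut the circle $\mathbb R/n\Z$ into $q$ (possibly degenerate) arcs, one of which has length $c\le n/q$. So $j|x|\equiv c\pmod n$ for some $j$ not divisible by $q$. Replacing $z$ and $x$ by $jz$ and $jx$, we may assume that $|x|\equiv c\pmod n$. Then either $\rho(x)\le tn+c$, or $\rho(x)\ge(t+1)n+c$ and hence $\rho(-x)\le tn-c$. In both cases \ref{cl:len} gives
\begin{equation}\label{eq:c}
\min\{\ell(z),\ell(-z)\}\le T+c.
\end{equation}
As $c\le n/q$, the claim follows.
\end{proof}

It remains to compare \ref{cl:bound} with $\bb(G)$. If $k\le2s$, then $t+1\le s$, so $T+n\le n_{r-s+1}+\ldots+n_r\le\bb(G)$. Otherwise \eqref{eq:k} forces $r=2s$, $k=2s+1$ and $\mathsf r_q(G)=r$. The last equality says that $q\mid n_1$, whence $q\ge p$. Since now $t=s$ and $n=n_s$, we obtain $T+\frac nq\le\bb(G)$.
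\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound.} Take a representation with coordinates $X_i$ and characters $g_i$ as in Subsection \ref{subsec:mon}, and let $v,w$ be separated by an invariant monomial. Each $X_i^{n_r}$ is an invariant of degree $n_r\le\bb(G)$, so we may assume that $v_i^{n_r}=w_i^{n_r}$ for all $i$. Then $v$ and $w$ have the same set $I$ of nonzero coordinates, and a monomial separating them involves only the $X_i$ with $i\in I$. For $i\in I$, write $w_i=\zeta^{c_i}v_i$, where $\zeta$ is a fixed primitive $n_r$-th root of unity and $c_i\in Z$, and put $a_i=(g_i,c_i)\in G\oplus Z$. Then
\[
\prod_{i\in I}X_i^{x_i}\text{ is invariant and separates }v,w
\quad\Longleftrightarrow\quad
\sum_{i\in I}x_ia_i\in Z\setminus\{0\}.
\]
One such monomial exists, so Proposition \ref{prop:main} provides one of degree at most $\bb(G)$.

\emph{Lower bound.} Consider the monomials $U^u\prod_{j=1}^sX_j^{x_j}Y_j^{y_j}$ and the congruences
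\begin{align*}
x_j+y_j&\equiv0\pmod{n_{r+1-j}}\qquad(j\in[1,s]),\\
x_j&\equiv x_s\pmod{n_j}\qquad(j\in[1,s-1]),\\
u&\equiv\tfrac{n_s}{p}\,x_s\pmod{n_s},
\end{align*}
where the variable $U$ and the last congruence are omitted if $r$ is odd. There is exactly one congruence for each of the moduli $n_1,\ldots,n_r$, so the solutions are the exponents of the invariant monomials of a representation of $G$. Let $v=(1,\ldots,1)$, and obtain $w$ from $v$ by changing the $X_s$-coordinate to a primitive $p$-th root of unity. An invariant monomial separates $v$ and $w$ exactly when $p\nmid x_s$. An example is given by $x_j=1$, $y_j=n_{r+1-j}-1$, $u=n_s/p$.

In any such monomial, $p\nmid x_j$ for all $j$. Thus $x_j>0$, and so $x_j+y_j\ge n_{r+1-j}$. If $r$ is even, then in addition $u$ is a nonzero multiple of $n_s/p$. Hence the degree is at least $\bb(G)$.
\end{proof}

\section{Inverse problem of $\sepbeta(G)$}\label{sec:inv}

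Let $g_1,\ldots,g_k\in G$ be distinct. We call $x\in\N_0^k$ a \emph{zero-sum vector} if $\sum x_ig_i=0$. A sequence $A=\prod g_i^{\alpha_i}$ with support $\{g_1,\ldots,g_k\}$ is a \emph{separating atom}, of length $|\alpha|$, if $\alpha$ is a zero-sum vector outside the subgroup $L\subseteq\Z^k$ generated by the zero-sum vectors $x$ with $|x|<|\alpha|$.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Keep this notation. As $|\alpha|=\bb(G)>n_r$, the group $\Z^k/L$ is annihilated by $n_r$. So there is a homomorphism $\psi\colon\Z^k\to Z$ that vanishes on $L$ but not at $\alpha$. Put $a_i=(g_i,\psi(e_i))$, where $e_1,\ldots,e_k$ is the standard basis, and $H=\langle a_1,\ldots,a_k\rangle$. Then $\sum\alpha_ia_i\in Z\setminus\{0\}$, whereas
\begin{equation}\label{eq:short}
\sum x_ia_i=0\quad\text{for every zero-sum vector $x$ with }|x|<\bb(G).
\end{equation}
In particular, every nonzero element of $H\cap Z$ has length at least $\bb(G)$.

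1. For a minimal subfamily with at most $r$ members, the bound in \ref{cl:bound} is at most $n_{s+1}+\ldots+n_r$ if $r$ is even, and at most $\frac{n_s}{2}+n_{s+1}+\ldots+n_r$ if $r$ is odd. Both numbers are smaller than $\bb(G)$. Hence $k=r+1$, and the whole family is minimal.

2. In the notation of the proof of Proposition \ref{prop:main}, we have $k=3$, $t=1$, $n=n_1$, $T=n_2$ and $\bb(G)=T+n/p$. If $g_i\in\langle g_j\rangle$ with $i\ne j$, then $g_i+yg_j=0$ for some $y\in[0,n_2-1]$. By \eqref{eq:short} we get $a_i+ya_j=0$, contrary to minimality.

Suppose that $n\nmid\ord(g_i)$, so that $\gcd(n,\ord(g_i))\le n/p$. By \eqref{eq:short}, $\ord(g_i)a_i=0$. Adding a suitable multiple of $\ord(g_i)e_i$ to $\alpha$, we obtain a vector $x$ with $\sum x_ja_j\in Z\setminus\{0\}$ and $|x|\equiv c\pmod n$, where $0\le c<n/p$. The argument for \eqref{eq:c} gives a nonzero element of $H\cap Z$ of length at most $T+c<\bb(G)$, a contradiction. Therefore $n\mid\ord(g_i)$, and by \ref{cl:inj},
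\[
\ord(g_i)=n\ord(ng_i)=n\ord(na_i)\qquad(i\in[1,3]).
\]
This finishes the proof if $m:=n_2/n$ equals $1$, so let $m\ge2$. Note that $nH$ embeds in $nG\cong C_m$.

For $x=\pm\alpha$, let $h(x)=\sum(x_i-\bar x_i)a_i\in nH$, and let $\lambda(x)\le m-1$ be its length with respect to $na_1,na_2,na_3$. Then
\[
\rho(x)+n\lambda(x)\ge\bb(G)>nm.
\]
It follows that $\rho(\pm\alpha)>n$. Since $\rho(\alpha)+\rho(-\alpha)$ is $n$ times the number of $i$ with $n\nmid\alpha_i$, this number is $3$. Consequently
\[
h(\alpha)+h(-\alpha)=-(na_1+na_2+na_3)
\]
and $\rho(\pm\alpha)<2n$. The latter forces $\lambda(\pm\alpha)=m-1$.

Taking partial sums of a shortest representation, we see that $nH$ has an element of each length $0,\ldots,m-1$ with respect to the $na_i$. As $|nH|\le m$, it has exactly one of each. So the nonzero $na_i$ all equal one element $b$ of order $m$, and $h(\pm\alpha)=(m-1)b=-b$. Hence $na_1+na_2+na_3=2b$. The number of $i$ with $na_i=b$ thus lies in $[1,3]$ and is congruent to $2$ modulo $m$, so it is $2$. The orders of the $g_i$ are therefore $n_2,n_2,n_1$.
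\end{proof}

\end{document}
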